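\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fs}{{\mathfrak S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remarks}
\newtheorem{exa}[equation]{Example}

\begin{document}

\title[Log-concavity in the splitting of Schubert polynomials]{Log-Concavity in the Splitting Formula for Schubert Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Buch, Kresch, Tamvakis, and Yong, which Lenart derived from a crystal structure on rc-graphs, expands a Schubert polynomial as a nonnegative combination of products of Schur polynomials. This paper strengthens nonnegativity to a system of quadratic inequalities. The coefficients are log-concave along every root direction, and those obtained by removing cells at the corners of a fixed shape form a Lorentzian polynomial. We also remove the hypothesis that the splitting of the variables is compatible with the permutation. The main tool is a restriction of cohomology classes to parabolic orbits which preserves representability by an irreducible variety. The same tool shows that Okounkov's log-concavity conjecture for Littlewood--Richardson coefficients holds along root directions, and it extends this statement to the structure constants of Schubert polynomials. In arbitrary directions, log-concavity of the splitting coefficients fails.
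\end{abstract}

\maketitle

\section{Introduction}

The splitting formula of Buch, Kresch, Tamvakis, and Yong \cite{bkty} interpolates between the expansion of a Schubert polynomial into monomials and the Edelman--Greene expansion \cite{eg} of its stable limit into Schur functions. Its coefficients include the Kostka and the Littlewood--Richardson numbers. Lenart \cite{len} proved the formula by means of coplactic operations on rc-graphs. Both proofs treat the coefficients one at a time, showing that each counts certain sequences of tableaux. In this paper we show that neighboring coefficients are tied together by inequalities of Hodge type.

We begin with some notation; see \cite{ful,mac} for background. Let $\ep_1,\ep_2,\ldots$ be the unit vectors, and let $[n]:=\{1,\ldots,n\}$. The divided difference operators and their isobaric versions are
\[\partial_i:=\frac{1-s_i}{x_i-x_{i+1}}\,,\qquad \pi_i:=\partial_i\,x_i\,.\]
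Composing them along a reduced word for a permutation $u$ gives operators $\partial_u$ and $\pi_u$. The Schubert polynomial $\fs_w$ is homogeneous of degree $l(w)$, the length of $w$. The $\fs_w$ for which $w$ has no descent after position $a$ form a basis of $\bZ[x_1,\ldots,x_a]$. We identify such a permutation with the \emph{word} $(w_1,\ldots,w_a)$ of its first $a$ values.

Let $A=\{a_1<\ldots<a_m=a\}$, let $a_0:=0$, and let $X_k:=\{x_{a_{k-1}+1},\ldots,x_{a_k}\}$. If $A$ contains all the descents of $w$, it is called \emph{compatible} with $w$, and the splitting formula reads
\begin{equation}\label{split}
\fs_w=\sum_\lambda c_\lambda\,s_{\lambda^1}(X_1)\ldots s_{\lambda^m}(X_m)\,,\qquad c_\lambda\ge 0\,.
\end{equation}
Here $\lambda^k$ is a partition with $|X_k|$ parts, possibly zero. By concatenation we view $\lambda=(\lambda^1,\ldots,\lambda^m)$ as a vector in $\bZ^a$, and we set $c_\lambda:=0$ for all other vectors. Our main result is Theorem \ref{main}. Its simplest consequence is that
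\begin{equation}\label{root}
c_\lambda^2\ge c_{\lambda+\ep_i-\ep_j}\,c_{\lambda-\ep_i+\ep_j}\qquad\mbox{for all $\lambda$ and all $i\ne j$}\,,
\end{equation}
whether or not the rows $i$ and $j$ belong to the same partition.

The closest earlier result is due to Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{hmms}. They proved (\ref{root}) for $A=[a]$, that is, for the coefficients of monomials, using the Lorentzian polynomials of Br\"and\'en and Huh \cite{bh}. Their method was recently extended to skew Schur polynomials by Nguyen-Dang \cite{nd}. For Littlewood--Richardson coefficients, Okounkov \cite{ok} conjectured log-concavity in all directions, and this was refuted by Chindris, Derksen, and Weyman \cite{cdw}. Speyer \cite{spe} proved a different form of log-concavity for $c_{\kappa\mu}^\nu$, in which $\kappa+\mu$ and $\nu$ are fixed. To our knowledge, (\ref{root}) is new already for Edelman--Greene and Littlewood--Richardson coefficients. The idea of obtaining inequalities from the irreducibility of a variety representing a given class goes back to Huh \cite{huh}. Coskun and Ross \cite{cr} applied it to Grassmannians via the Hodge index theorem, and we claim no novelty for the cases of Corollary \ref{corners} which they treat.

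Section 2 recalls the geometric setup, and Section 3 contains our main tool. In Section 4 we prove the main theorem, for sets $A$ which need not be compatible with $w$. Section 5 treats arbitrary partitions of the set of variables, as well as the structure constants of Schubert polynomials. In Section 6 we show that (\ref{root}) cannot be extended to all directions, and we prove a weaker inequality which holds in every direction when the rows of $\lambda$ are far enough apart. Whether true log-concavity holds in that range is left open.

\section{Realizable Classes and Lorentzian Polynomials}

By a \emph{flag variety} we mean a quotient $X=G/Q$, where $G$ is a product of general linear groups and $Q$ is a parabolic subgroup. Its \emph{cells} are the orbits of the group $B\subseteq G$ of upper triangular matrices. A class $\alpha\in H^{2s}(X)$ is determined by the numbers
\[\alpha(C):=\int_{\overline{C}}\alpha\,,\]
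where $C$ ranges over the cells of dimension $s$. We set $\alpha(C):=0$ for the other cells. These numbers are the coefficients of $\alpha$ in the Schubert basis.

We need two families of examples. Let $e_1,\ldots,e_n$ be the standard basis of $\bC^n$, and let $F_j:=\langle e_1,\ldots,e_j\rangle$.

The variety $\Fl(a,n)$ consists of the flags $V_1\subset\ldots\subset V_a\subseteq\bC^n$ with $\dim V_i=i$. Its cells are indexed by words $v=(v_1,\ldots,v_a)$ with distinct entries in $[n]$; the cell $C_v$ contains the flag $V_i=\langle e_{v_1},\ldots,e_{v_i}\rangle$. The Schubert class $\sigma_v$ dual to $C_v$ is represented by $\fs_v$. It is the class of the closure of $C_{v^\vee}$, where $v^\vee_i:=n+1-v_i$.

The cells of the Grassmannian $\Gr(a,n)$ are indexed by the partitions $\kappa$ in the $a\times(n-a)$ rectangle. The cell $C_\kappa$ contains the span of the vectors $e_{\kappa_{a+1-i}+i}$ for $i\in[a]$. The dual class $\sigma_\kappa$ is represented by $s_\kappa(x_1,\ldots,x_a)$. It is the class of the closure of $C_{\kappa^\vee}$, where $\kappa^\vee$ is the complement of $\kappa$ in the rectangle.

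We abbreviate $\alpha(C_v)$ and $\alpha(C_\kappa)$ to $\alpha(v)$ and $\alpha(\kappa)$.

If $\Bbbk$ is an algebraically closed field containing $\bC$, the Chow ring of $X_\Bbbk$ is identified with $H^*(X)$ through the Schubert basis. We call $\alpha$ \emph{realizable} if it is a nonnegative rational multiple of the class of an irreducible subvariety of $X_\Bbbk$, for some such $\Bbbk$. The push-forward of a realizable class along a morphism of flag varieties is clearly realizable. A product of two Schubert classes is realizable too, since a nonempty intersection of two opposite Schubert varieties is irreducible \cite{ric}.

Now consider a homogeneous polynomial of degree $e$ with nonnegative coefficients, written as
\[f(y)=\sum_{|\beta|=e}b_\beta\,\frac{y^\beta}{\beta!}\,.\]
It is called \emph{Lorentzian} \cite{bh} if the following conditions hold:
\begin{enumerate}
\item whenever $b_\beta b_\gamma\ne0$ and $\beta_i>\gamma_i$, there is $j$ with $\beta_j<\gamma_j$ and $b_{\beta-\ep_i+\ep_j}\ne 0$;
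\item whenever $|\gamma|=e-2$, the matrix $(b_{\gamma+\ep_i+\ep_j})_{i,j}$ has at most one positive eigenvalue.
\end{enumerate}
For two variables, these conditions say that the sequence $b_{(t,e-t)}$ has no internal zeros and is log-concave. Such a sequence is unimodal.

\begin{thm}\cite[Theorem 4.6]{bh}\label{volume}
Let $Z$ be an irreducible projective variety of dimension $e$ over an algebraically closed field, and let $D_1,\ldots,D_p$ be nef divisors on $Z$. Then the polynomial $\sum_{|\beta|=e}(D_1^{\beta_1}\cdots D_p^{\beta_p})\,y^\beta/\beta!$ is Lorentzian.
\end{thm}

\section{Restriction to Parabolic Orbits}

In this section we show that certain subarrays of the coefficients of a realizable class are again the coefficients of a realizable class, on a smaller flag variety.

Let $P\supseteq B$ be a parabolic subgroup of $G$ with unipotent radical $U$, and let $L:=P/U$. Let $O$ be the $P$-orbit of a point $zQ$ of $X$. The image of $P\cap zQz^{-1}$ in $L$ is a parabolic subgroup, so the quotient of $L$ by this image is a flag variety $X'$. There is a $P$-equivariant morphism $p:O\rightarrow X'$ whose fibers are the $U$-orbits. Since $U\subseteq B$, the cells of $X$ contained in $O$ are precisely the preimages of the cells of $X'$. Hence every class $\alpha$ on $X$ determines a class $\alpha_O$ on $X'$ by
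\[\alpha_O(C'):=\alpha(p^{-1}(C'))\,.\]

\begin{thm}\label{restrict}
If $\alpha$ is realizable, then so is $\alpha_O$.
\end{thm}
\begin{proof}
We may assume that $\alpha=[Z]$, where $Z$ is an irreducible subvariety of $X_\Bbbk$ of codimension $s$, and that $\alpha_O\ne0$. By Kleiman's transversality theorem \cite{kle}, there is a dense open subset $G^\circ$ of $G_\Bbbk$ with the following properties. For every $g$ in $G^\circ$, over any algebraically closed extension of $\Bbbk$, the intersection $gZ\cap O$ is empty or of pure codimension $s$ in $O$, and
\begin{equation}\label{count}
|gZ\cap C|=\alpha(C)\qquad\mbox{for all cells $C$ of dimension $s$}\,.
\end{equation}

Consider the variety
\[{\mathcal Y}:=\{(g,x)\in G\times O\::\:x\in gZ\}\,.\]
The preimage $\widetilde Z$ of $Z$ in $G$ is irreducible, because $Q$ is connected. The map $(h,\gamma)\mapsto(hz\gamma^{-1},hzQ)$ is a surjection from $P\times\widetilde Z$ onto ${\mathcal Y}$, so ${\mathcal Y}$ is irreducible. By (\ref{count}) and the assumption $\alpha_O\ne0$, it dominates $G$.

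Let $K$ be the function field of $G_\Bbbk$, let $\Omega$ be its algebraic closure, and from now on let $g\in G(K)$ be the generic point. The generic fiber $Y:=gZ\cap O$ of ${\mathcal Y}\rightarrow G$ is irreducible over $K$. Therefore the Galois group of $\Omega$ over $K$ permutes the irreducible components $Y_1,\ldots,Y_r$ of $Y_\Omega$ transitively. Put
\[\eta_i:=d_i\,[\overline{p(Y_i)}]\,,\]
where $d_i$ is the degree of $Y_i$ over its image if the two have the same dimension, and $d_i:=0$ otherwise. The morphism $p$ and the Schubert varieties of $X'$ are defined over $\bC$, so the Galois group commutes with $p$ and fixes all classes on $X'$. Hence $\eta_1=\ldots=\eta_r$, and the class $\eta:=\eta_1+\ldots+\eta_r$ is realizable.

It remains to show that $\eta=\alpha_O$. If the fibers of $p$ have dimension $t$, both classes have codimension $s-t$. Let $C'$ be a cell of $X'$ of dimension $s-t$, let $C:=p^{-1}(C')$, and let $h$ be a general element of $P(\Omega)$. We apply Kleiman's theorem to the transitive action of $P$ on $X'$. The translate $h\overline{C'}$ misses $\overline{p(Y_i)}$ if $d_i=0$. Otherwise it meets $\overline{p(Y_i)}$ transversally, at points of $hC'$ which have exactly $d_i$ preimages in $Y_i$, and none of these preimages lies on another component. Thus
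\[\eta(C')=|Y_\Omega\cap p^{-1}(hC')|=|gZ\cap hC|=|h^{-1}gZ\cap C|\,.\]
Since $g$ lies in the open set $G^\circ$, so does $h^{-1}g$ for general $h$. By (\ref{count}), the last number is $\alpha(C)=\alpha_O(C')$.
\end{proof}

Let us make the construction explicit for $\Fl(a,n)$ and $\Gr(a,n)$. Choosing $P$ amounts to cutting $[n]$ into intervals $[j+1,j']$, and $P$ is the stabilizer of the corresponding subspaces $F_{j'}$. The map $p$ records the flags, or the subspaces, induced on the quotients $F_{j'}/F_j$. Two cells lie in the same $P$-orbit when one index is obtained from the other by moving the entries within their intervals. The image of a cell is indexed by the positions of the entries inside these intervals.

In the next statement, the cells of a product of varieties $\Fl(a_k,n)$ are indexed by concatenations of words.

\begin{cor}\label{words}
Let $\alpha$ be a realizable class on a product of varieties $\Fl(a_k,n)$.

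{\rm (1)} Let $v$ index a cell, and let $g$ be a nonnegative integer vector such that, within each word, the intervals $[v_i-g_i,v_i]$ are pairwise disjoint subsets of $[n]$. Then the following polynomial is Lorentzian:
\[\sum_{0\le\beta\le g}\alpha(v-\beta)\,\frac{y^\beta}{\beta!}\,.\]

{\rm (2)} Let $i\ne j$. Suppose that $u$ and $u':=u+T(\ep_i-\ep_j)$ index cells, where $T>0$, and that their entries have the same relative order within each word. Then the sequence $\alpha(u+t(\ep_i-\ep_j))$, for $0\le t\le T$, is log-concave and has no internal zeros.
\end{cor}
\begin{proof}
(1) In each factor, cut $[n]$ into the given intervals and singletons, and let $O$ be the orbit containing $C_v$. Each of the given intervals contains exactly one entry, so $X'=\prod_i\bP^{g_i}$. The cell $C_{v-\beta}$ maps onto the product of the cells of codimensions $\beta_i$. If $D_i$ denotes the hyperplane class of the $i$th factor, we obtain
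\[\alpha(v-\beta)=\int_{X'}\alpha_O\prod_iD_i^{\beta_i}\,.\]
The right-hand side vanishes if some $\beta_i>g_i$. Now apply Theorems \ref{restrict} and \ref{volume}.

(2) Apply (1) to $v:=u+T\ep_i$ and $g:=T\ep_i+T\ep_j$. The two nontrivial intervals are $[u_i,u'_i]$ and $[u'_j,u_j]$. The assumption on relative orders guarantees that neither of them meets another interval of the same word.
\end{proof}

For Grassmannians we use larger intervals. A \emph{corner rectangle} of a partition $\nu$ is a nonempty rectangle of cells in its Young diagram whose removal leaves a Young diagram. Its southeast cell is a corner of $\nu$. Consider corner rectangles $R_1,\ldots,R_q$ at distinct corners, where $R_r$ has $h_r$ rows and $g_r$ columns. Given partitions $\rho^r$ contained in $h_r\times g_r$ rectangles, we write $\rho:=(\rho^1,\ldots,\rho^q)$. We denote by $\nu-\rho$ the partition obtained by rotating each $\rho^r$ through $180^\circ$ and removing it from the southeast end of $R_r$. Let $f^{\kappa}$ be the number of standard Young tableaux of shape $\kappa$.

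\begin{cor}\label{corners}
Let $\alpha$ be a realizable class on $\Gr(a,n)$, let $\nu$ index a cell, and let $R_1,\ldots,R_q$ be as above. There is a realizable class $\alpha'$ on $\prod_r\Gr(h_r,h_r+g_r)$ such that
\[\alpha(\nu-\rho)=\int\alpha'\cdot(\sigma_{\rho^1}\otimes\ldots\otimes\sigma_{\rho^q})\qquad\mbox{for all $\rho$}\,.\]
Furthermore, the following polynomial is Lorentzian:
\[\sum_\rho\alpha(\nu-\rho)\prod_r f^{\rho^r}\frac{y_r^{|\rho^r|}}{|\rho^r|!}\,.\]
\end{cor}
\begin{proof}
Call the numbers $\nu_{a+1-i}+i$ occupied. The rows of $R_r$ give $h_r$ consecutive occupied numbers, and these are immediately preceded by $g_r$ unoccupied ones. Together they form an interval. The intervals belonging to distinct corners are disjoint. Cut $[n]$ into these intervals and singletons, and let $O$ be the orbit containing $C_\nu$. Then $X'=\prod_r\Gr(h_r,h_r+g_r)$, and $C_{\nu-\rho}$ maps onto the product of the cells $C_{(\rho^r)^\vee}$. So the first assertion holds with $\alpha':=\alpha_O$, by Theorem \ref{restrict}.

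On each factor, the class $\sigma_1$ is ample and satisfies $\sigma_1^b=\sum_{|\kappa|=b}f^\kappa\sigma_\kappa$. The second assertion thus follows from Theorem \ref{volume}.
\end{proof}

\section{Splitting Schubert Polynomials}

In this section we prove the main theorem. We keep the notation $A$, $X_k$ of the Introduction. We assume that $w$ has no descent after position $a=a_m$, but we do \emph{not} assume that $A$ is compatible with $w$.

Let $\pi_A$ be the isobaric divided difference operator for the longest element of the group generated by the $s_r$ with $r\in[a]\setminus A$. It projects onto the polynomials which are symmetric in each $X_k$, and it commutes with multiplication by such polynomials. For a sequence of partitions $\lambda$, we have $\pi_A(x^\lambda)=\prod_ks_{\lambda^k}(X_k)$. We define the \emph{splitting coefficients} $c_\lambda$ by
\begin{equation}\label{defc}
\pi_A(\fs_w)=\sum_\lambda c_\lambda\,s_{\lambda^1}(X_1)\ldots s_{\lambda^m}(X_m)\,.
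\end{equation}
If $A$ is compatible with $w$, then $\pi_A(\fs_w)=\fs_w$, and these are the coefficients in (\ref{split}). If $A=\{a\}$, they are the Edelman--Greene coefficients of $w$. In general, they have the following description in terms of the raising operations $\widetilde e_r$ on rc-graphs defined in \cite[Section 3]{len}. It explains what our inequalities count, but it is not needed to prove them.

\begin{prop}
The coefficient $c_\lambda$ is the number of rc-graphs $R$ for $w$ such that $x^R=x^\lambda$ and $\widetilde e_r(R)=\emptyset$ for all $r\in[a]\setminus A$.
\end{prop}
\begin{proof}
By \cite[Section 4]{len}, there is a monomial preserving bijection from the rc-graphs for $w$ to a disjoint union of Demazure crystals of tableaux, which turns $\widetilde e_r$ into the coplactic operation $e_r$. Let $D$ be one of these crystals. By \cite{kas}, every Demazure crystal is closed under all $e_r$. Moreover, its closure under one operation $f_r$ is a Demazure crystal whose generating function is obtained by applying $\pi_r$, and iterating this along a reduced word gives a result which depends only on the permutation.

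Hence the closure $D'$ of $D$ under all the $f_r$ with $r\in[a]\setminus A$ is a Demazure crystal, and its generating function is $\pi_A$ applied to that of $D$. The set $D'$ is a union of connected components for the operations $e_r,f_r$ with $r\in[a]\setminus A$. A component of highest weight $\lambda$ contributes $\prod_ks_{\lambda^k}(X_k)$. Each component meets $D$, so its highest weight element lies in $D$.
\end{proof}

We now collect all the splitting coefficients of $w$ into one class on a Grassmannian. Fix $N\ge l(w)$. Let $\mu\in\bZ^a$ be the partition whose parts in positions $a_{k-1}+1,\ldots,a_k$ are equal to $(m-k)N$. Then $\mu+\lambda$ is a partition for every sequence of partitions $\lambda$ with $|\lambda|\le N$.

\begin{lem}\label{oneclass}
For all large $n$, the class $\sum_\lambda c_\lambda\,\sigma_{\mu+\lambda}$ on $\Gr(a,n)$ is realizable.
\end{lem}
\begin{proof}
Let $w_0$ be the longest element of $S_a$, and let $\delta:=(a-1,\ldots,1,0)$. We have $\pi_{w_0}=\partial_{w_0}x^\delta$ and $\pi_{w_0}\pi_A=\pi_{w_0}$. Since $x^\mu$ commutes with $\pi_A$, it follows that
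\begin{align*}
\partial_{w_0}(x^{\delta+\mu}\fs_w)&=\pi_{w_0}\bigl(x^\mu\pi_A(\fs_w)\bigr)=\sum_\lambda c_\lambda\,\pi_{w_0}\pi_A(x^{\mu+\lambda})\\
&=\sum_\lambda c_\lambda\,s_{\mu+\lambda}(x_1,\ldots,x_a)\,.
\end{align*}
The monomial $x^{\delta+\mu}$ is the Schubert polynomial of the permutation $u$ with code $\delta+\mu$, because this code is weakly decreasing. The operator $\partial_{w_0}$ represents the push-forward from $\Fl(a,n)$ to $\Gr(a,n)$. So our class is the push-forward of the realizable class $\sigma_u\sigma_w$.
\end{proof}

Corner rectangles and the notation $\nu-\rho$ extend in the obvious way to sequences of partitions $\nu=(\nu^1,\ldots,\nu^m)$. Several rectangles may lie in the same diagram, as long as they are at distinct corners.

\begin{thm}\label{main}
Let $w$ be any permutation with no descent after position $a$, and let $A$ be any subset of $[a]$ containing $a$. Let $\nu$ be a sequence of partitions with $|X_1|,\ldots,|X_m|$ parts, and let $R_1,\ldots,R_q$ be corner rectangles at distinct corners of $\nu$, of sizes $h_r\times g_r$.

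{\rm (1)} There is a realizable class $\alpha'$ on $\prod_r\Gr(h_r,h_r+g_r)$ such that
\[c_{\nu-\rho}=\int\alpha'\cdot(\sigma_{\rho^1}\otimes\ldots\otimes\sigma_{\rho^q})\qquad\mbox{for all $\rho$}\,.\]

{\rm (2)} The following polynomial is Lorentzian:
\[\sum_\rho c_{\nu-\rho}\prod_r f^{\rho^r}\frac{y_r^{|\rho^r|}}{|\rho^r|!}\,.\]
In particular, taking rectangles with one row, the polynomial $\sum_\beta c_{\nu-\beta}\,y^\beta/\beta!$ is Lorentzian, where $\beta\in\bZ_{\ge0}^a$ ranges over the ways of removing a horizontal strip from each $\nu^k$.
\end{thm}
\begin{proof}
Choose $N\ge\max(l(w),|\nu|)$, choose $n$ large, and let $\alpha$ be the class in Lemma \ref{oneclass}. Shifting the $k$th diagram of $\nu$ to the right by $(m-k)N$ columns turns $R_1,\ldots,R_q$ into corner rectangles at distinct corners of the partition $\mu+\nu$. We have $(\mu+\nu)-\rho=\mu+(\nu-\rho)$, and so $\alpha((\mu+\nu)-\rho)=c_{\nu-\rho}$. Both assertions now follow from Corollary \ref{corners}.
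\end{proof}

\begin{cor}\label{lines}
Let $w$ and $A$ be as in Theorem \ref{main}.

{\rm (1)} For every $\lambda$ and all $i\ne j$ in $[a]$, the sequence $(c_{\lambda+t(\ep_i-\ep_j)})_{t\in\bZ}$ is log-concave and has no internal zeros. In particular, {\rm (\ref{root})} holds.

{\rm (2)} The same is true if cells are transferred between two columns instead of two rows.

{\rm (3)} Let $|\nu|=l(w)+2$. For distinct corners $r,s$ of $\nu$, let $M_{rs}$ be the coefficient indexed by $\nu$ with these two cells removed. Let $M_{rr}$ be the sum of the (at most two) coefficients indexed by $\nu$ with a domino containing $r$ removed. Then the matrix $M$ has at most one positive eigenvalue. In particular, $M_{rs}^2\ge M_{rr}M_{ss}$.
\end{cor}
\begin{proof}
(1) It suffices to consider the segment between two sequences of partitions $\kappa$ and $\kappa':=\kappa+T(\ep_i-\ep_j)$ on the given line, where $T>0$. Their union $\nu:=\kappa+T\ep_i=\kappa'+T\ep_j$ is a sequence of partitions. Removing the last $T$ cells of row $i$ from $\nu$ gives $\kappa$, and removing the last $T$ cells of row $j$ gives $\kappa'$. So these two sets of cells are corner rectangles at distinct corners. Theorem \ref{main} (2) gives a Lorentzian polynomial in two variables. If $c_\kappa$ or any other coefficient on the segment is nonzero, this polynomial has degree $T$, and its coefficients are the ones on the segment.

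(2) Use the same argument, with two rectangles of size $T\times1$.

(3) Take the largest corner rectangle at every corner. The polynomial in Theorem \ref{main} (2) is then quadratic, with Hessian $M$.
\end{proof}

\begin{exa}
Let $w=1325476$ and $A=\{2,4,6\}$. Writing $p_k$ for the sum of the variables in $X_k$, we have
\[\fs_w=p_1(p_1+p_2)(p_1+p_2+p_3)=p_1^3+2p_1^2p_2+p_1p_2^2+p_1^2p_3+p_1p_2p_3\,.\]
Take $\nu=((2,1),(1),(1))$, and number its four corners in the order of their rows. Every corner rectangle is a single cell. The polynomial in Theorem \ref{main} (2) is
\[y_1y_2+y_1y_3+y_2y_3+2y_4(y_1+y_2+y_3)=e_2(y_1,y_2,y_3,2y_4)\,.\]
For instance, the coefficient of $y_3y_4$ is that of $s_{(2,1)}(X_1)$ in $p_1^3$.
\end{exa}

\begin{rem}
(1) For $A=[a]$ and $\nu=(n,\ldots,n)$ with $n$ large, Theorem \ref{main} (2) says that $(y_1\cdots y_a)^n\,\fs_w(y_1^{-1},\ldots,y_a^{-1})$ becomes Lorentzian when each $y^\beta$ is divided by $\beta!$. This case is due to \cite{hmms}.

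(2) Theorem \ref{main} (1) is stronger than the inequalities we have listed. Every inequality between intersection numbers of nef divisors on irreducible varieties can be applied to it.
\end{rem}

\section{Arbitrary Sets of Variables and Structure Constants}

There is a second way to dispense with compatibility: one keeps the polynomial $\fs_w$ unchanged, and replaces Schur polynomials with Schubert polynomials. The sets of variables may then even be interleaved.

Let $[a]=I_1\sqcup\ldots\sqcup I_m$ be any partition into nonempty sets, and now let $X_k$ be the list of the variables $x_i$ with $i\in I_k$, in increasing order. For a vector $v\in\bZ_{>0}^a$, let $v^k$ be its subword in the positions $I_k$. Call $v$ \emph{admissible} if each $v^k$ has distinct entries. If $w$ has no descent after position $a$, there is a unique expansion
\begin{equation}\label{gensplit}
\fs_w=\sum_{v\ {\rm admissible}}b_v\,\fs_{v^1}(X_1)\ldots\fs_{v^m}(X_m)\,.
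\end{equation}
If the $I_k$ are the intervals cut out by a compatible set, only increasing words $v^k$ occur, and (\ref{gensplit}) is the splitting formula (\ref{split}).

Let $c_{u,v}^w$ be the coefficient of $\fs_w$ in $\fs_u\fs_v$. For a large integer $M$, define a word $z(v)$ by
\[z(v)_i:=(k-1)M+v_i\qquad\mbox{for $i\in I_k$}\,.\]
Let $z$ be the word $z(v)$ for which every $v^k$ is $(1,2,\ldots,|I_k|)$. The next lemma is due to Bergeron and Sottile \cite{bs} for two sets of variables; see \cite{sam} for related identities. We include a proof for completeness.

\begin{lem}\label{bersot}
If $M$ is large enough, then $b_v=c_{w,z}^{z(v)}$ for all admissible $v$ with entries in $[M]$.
\end{lem}
\begin{proof}
Let $n:=mM$. We take $M$ so large that $w\in S_n$ and that all the vectors occurring in (\ref{gensplit}) have entries in $[M]$. View $z$ as an element of $S_n$. Define the \emph{label word} of $y\in S_n$ to be $(\lceil y_i/M\rceil)_{i\in[n]}$. Let $J_k\supseteq I_k$ be the set of positions at which $z$ has label $k$; note that $I_k$ is an initial segment of $J_k$.

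By Monk's formula, in the cohomology of the variety of complete flags in $\bC^n$ we have
\[x_i\,\sigma_y=\sum_{j>i}\sigma_{yt_{ij}}-\sum_{j<i}\sigma_{yt_{ij}}\,,\]
where $t_{ij}$ is a transposition and both sums are restricted to covers of $y$ in the Bruhat order. A cover either preserves the label word or increases it lexicographically. Consider the span of the classes whose label word is at least that of $z$, modulo the span of those whose label word is larger. This is a module $H$ over $\bZ[x_1,\ldots,x_n]$. It has a basis indexed by the permutations $(u^1\times\ldots\times u^m)z$ with $u^k\in S_M$.

Whether a transposition of two values with label $k$ is a cover depends only on the values between them, and these also have label $k$. So the covers among our basis elements correspond to the covers in a single factor $u^k$. By Monk's formula for $S_M$, the module $H$ is therefore the tensor product of $m$ copies of the cohomology of the variety of complete flags in $\bC^M$. The variables indexed by $J_k$ act on the $k$th factor, and $\sigma_z$ corresponds to $1$. Applying both sides of (\ref{gensplit}) to $\sigma_z$ gives $\sigma_w\sigma_z=\sum_vb_v\,\sigma_{z(v)}$ in $H$.
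\end{proof}

\begin{thm}\label{general}
Let $w$ be any permutation with no descent after position $a$, and let $I_1,\ldots,I_m$ be any partition of $[a]$.

{\rm (1)} Let $v$ be admissible, and let $g\in\bZ_{\ge0}^a$ be such that, for each $k$, the intervals $[v_i-g_i,v_i]$ with $i\in I_k$ are pairwise disjoint sets of positive integers. Then $\sum_{0\le\beta\le g}b_{v-\beta}\,y^\beta/\beta!$ is Lorentzian.

{\rm (2)} For $i\ne j$, the sequence $b_{v+t(\ep_i-\ep_j)}$ is log-concave and has no internal zeros, on any range of $t$ in which the vectors are admissible and the relative order within each of their subwords stays the same.
\end{thm}
\begin{proof}
The class $\alpha:=\sigma_w\sigma_z$ on $\Fl(a,mM)$ is realizable, and $\alpha(z(v))=b_v$ by Lemma \ref{bersot}. Apply Corollary \ref{words}.
\end{proof}

The same argument applies to all structure constants, and it allows the three indices to vary simultaneously.

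\begin{thm}\label{structure}
Let $u$, $v$, $w$ be words of lengths $a'$, $a''$, $a$, where $a',a''\le a$. Let $g'$, $g''$, $g$ be nonnegative integer vectors such that each of the three families
\[[u_i,u_i+g'_i]\,,\qquad[v_i,v_i+g''_i]\,,\qquad[w_i-g_i,w_i]\]
consists of pairwise disjoint sets of positive integers. Then the polynomial
\[\sum_{\substack{0\le\beta'\le g',\ 0\le\beta''\le g''\\0\le\beta\le g}}c_{u+\beta',\,v+\beta''}^{\,w-\beta}\;\frac{(y')^{\beta'}}{\beta'!}\,\frac{(y'')^{\beta''}}{\beta''!}\,\frac{y^\beta}{\beta!}\]
in three disjoint sets of variables is Lorentzian.
\end{thm}
\begin{proof}
Take $n$ large. Embed $\Fl(a,n)$ in $\Fl(a',n)\times\Fl(a'',n)\times\Fl(a,n)$ by the two projections and the identity, and let $\alpha$ be the class of the image. It is realizable. For all words $u,v,w$ of the given lengths with entries in $[n]$, we have
\[\alpha(u^\vee,v^\vee,w)=\int_{\Fl(a,n)}\sigma_u\,\sigma_v\,[\overline{C_w}]=c_{u,v}^w\,.\]
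Since $(u+\beta')^\vee=u^\vee-\beta'$, and similarly for $v$, the result follows from Corollary \ref{words} (1).
\end{proof}

\begin{cor}\label{lr}
Let $\ep$ and $\ep'$ be two distinct vectors among $(\ep_i,0,0)$, $(0,\ep_i,0)$, $(0,0,-\ep_i)$, where $i\in[a]$. As a function of a triple $(\kappa,\mu,\nu)$ of partitions with $a$ parts, the Littlewood--Richardson coefficient $c_{\kappa\mu}^\nu$ is log-concave and has no internal zeros along every line with direction $\ep-\ep'$. In particular,
\[(c_{\kappa\mu}^{\nu})^2\ge c_{\kappa\mu}^{\nu+\ep_i-\ep_j}\,c_{\kappa\mu}^{\nu-\ep_i+\ep_j}\qquad\mbox{for all $i\ne j$}\,.\]
\end{cor}
\begin{proof}
Partitions correspond to increasing words via $\kappa\mapsto(\kappa_{a+1-i}+i)_{i\in[a]}$. Apply Corollary \ref{words} (2) to the class $\alpha$ in the previous proof, with $a'=a''=a$.
\end{proof}

\section{Other Directions}

The strongest conceivable form of (\ref{root}) is the inequality $c_\lambda^2\ge c_{\lambda+d}\,c_{\lambda-d}$ for every $d\in\bZ^a$. In this section we return to the coefficients (\ref{defc}) and show that it is false, even up to an absolute constant. We then prove a substitute.

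\begin{prop}\label{counter}
For every $n\ge1$, there are a Grassmannian permutation $w$, a compatible set $A$ with three elements, and vectors $\lambda$, $d$ such that
\[c_{\lambda-d}=1\,,\qquad c_\lambda=\binom{n+2}{2}\,,\qquad c_{\lambda+d}=\binom{n+5}{5}\,.\]
Hence $c_{\lambda+d}\,c_{\lambda-d}/c_\lambda^2$ exceeds $1$ for $n=21$, and is unbounded.
\end{prop}
\begin{proof}
Let $\mu:=(3^n,2^n,1^n,0^n)$ and $\nu:=(4^n,3^{2n},2^n)$. Chindris, Derksen, and Weyman \cite{cdw} proved that
\[c_{\mu\mu}^\nu=\binom{n+2}{2}\,,\qquad c_{2\mu,2\mu}^{2\nu}=\binom{n+5}{5}\,.\]
Let $R$ be the rectangular partition $(8^{4n})$. Choose $w$ with $\fs_w=s_R(x_1,\ldots,x_{12n})$, and let $A:=\{4n,8n,12n\}$. Since $s_{R/\gamma}=s_{\gamma^\vee}$, where the complement is taken in $R$, the coefficient of $s_\kappa(X_1)s_{\kappa'}(X_2)s_{\gamma^\vee}(X_3)$ in $\fs_w$ is $c_{\kappa\kappa'}^\gamma$. The vectors $(t\mu,t\mu,(t\nu)^\vee)$ for $t=0,1,2$ form an arithmetic progression, and we take them to be $\lambda-d$, $\lambda$, $\lambda+d$. For $n=21$, we have $65780>253^2$.
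\end{proof}

In this example many rows of equal length move together. When the moving rows stay apart, the failure of log-concavity is bounded in terms of $d$ alone. We say that $\lambda$ \emph{separates} $d$ if
\begin{align*}
\lambda_i-\lambda_{i+1}&\ge|d_i|+|d_{i+1}|&&\mbox{for $i\in[a]\setminus A$}\,,\\
\lambda_i&\ge|d_i|&&\mbox{for $i\in A$}\,.
\end{align*}
We need the inequality of Gurvits \cite{gur}, who also used it to obtain approximate log-concavity. It says that a homogeneous strongly log-concave polynomial $F$ of degree $e$ in $e$ variables satisfies
\begin{equation}\label{capacity}
\frac{\partial^eF}{\partial z_1\ldots\partial z_e}\ge\frac{e!}{e^e}\,\inf_{z>0}\frac{F(z)}{z_1\cdots z_e}\,.
\end{equation}
Lorentzian polynomials are strongly log-concave, and they remain Lorentzian under linear substitutions with nonnegative coefficients \cite[Theorems 2.30 and 2.10]{bh}.

\begin{prop}\label{approx}
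Let $w$ and $A$ be as in Theorem \ref{main}, let $d\in\bZ^a$, and let $e:=\sum_i|d_i|$. If $\lambda$ separates $d$, then
\[c_{\lambda+d}\,c_{\lambda-d}\le15^{\,e}\,c_\lambda^2\,.\]
\end{prop}
\begin{proof}
We may assume that $d\ne0$ and that the left-hand side is nonzero, so that $|\lambda|=l(w)$. Let $b_i:=|d_i|$ and $\nu:=\lambda+b$. In what follows, $i$ ranges over the indices with $b_i>0$. By the separation assumption, $\nu$ is a sequence of partitions, and the last $2b_i$ cells of its $i$th row form a corner rectangle. By Theorem \ref{main} (2), the polynomial
\[f(y):=\sum_{0\le\beta\le 2b}c_{\nu-\beta}\,\frac{y^\beta}{\beta!}\]
is Lorentzian, of degree $e$. Keep only the terms $\beta=b\pm d$, and use the inequality between the arithmetic and geometric means. This gives
\[f(y)\ge y^b\Bigl(c_{\lambda+d}\,c_{\lambda-d}\Big/\prod_i(2b_i)!\Bigr)^{1/2}\qquad\mbox{for $y>0$}\,.\]

Define $F(z)$ by substituting for each $y_i$ the average of $b_i$ new variables. The left-hand side of (\ref{capacity}) is then $c_\lambda/\prod_ib_i^{b_i}$, and we have $z_1\cdots z_e\le y^b$. Therefore
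\[c_{\lambda+d}\,c_{\lambda-d}\le\Bigl(\frac{e^e}{e!}\Bigr)^2\prod_i\frac{(2b_i)!}{b_i^{2b_i}}\;c_\lambda^2\,.\]
Finally, $e^e/e!\le\exp(e)$, while $(2b_i)!\le2\,b_i^{2b_i}$ and $2\exp(2)<15$.
\end{proof}

\begin{rem}
(1) We do not know whether the factor $15^{\,e}$ in Proposition \ref{approx} can be replaced by $1$. For $A=[a]$ and $w$ Grassmannian, this would say that the Kostka numbers of a fixed shape are log-concave in every direction of the weight.

(2) Realizability alone cannot settle this question. On $\bP^2\times\bP^2$ with hyperplane classes $D_1$ and $D_2$, the nef class $D:=D_1+D_2$ satisfies $(D^4)(D_1^2D_2^2)=6$, whereas $(D^2D_1D_2)^2=4$.

(3) The proofs in this paper are geometric. It would be interesting to prove (\ref{root}) by an injection between pairs of highest weight rc-graphs.
\end{rem}

\end{document}
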